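\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb}
\numberwithin{equation}{section}
\newcommand{\h}{\mathsf h}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\bb}{\mathbf b}
\newcommand{\bk}{\mathbf k}

\begin{document}

\begin{center}
{\Large\bf The All-Order Eikonal and its Inelastic Prefactor\\[2mm] in Supergravity Theories}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study the high-energy scattering of massless bosons off a heavy classical target when the probe can change its species. We show that in any two-derivative theory of gravity, scalars and form fields, and to all orders in the number of exchanges, the eikonal is one phase common to all states. Inelastic processes enter only through a prefactor. Up to a universal scalar factor, its high-energy limit is an orthogonal matrix, given by a path-ordered exponential along a null geodesic. We evaluate this matrix in closed form for black $p$-branes in any dimension, with any dilaton coupling and at any temperature. It depends on a single conversion angle, which we prove is at most the deflection angle times the charge-to-mass ratio. A charged brane saturates this bound only if it is extremal. Finally, for extremal branes with the dilaton coupling of D$p$-branes, we remove the high-energy approximation: every amplitude with an incoming dilaton, at any loop order, equals an explicit function of the scattering angle times one scalar ladder integral.
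\end{abstract}

\section{Introduction}
\label{intro}

At high energy and large impact parameter, the terms of a gravitational amplitude that grow with the energy sum to an exponential, the eikonal \cite{tHooft,ACV}. When several states can propagate, there is no obvious reason for the exponent to be a number. It is an operator in string theory \cite{ACV,DDRV}, and also in field theories with higher derivative three-graviton couplings \cite{CEMZ}.

Koemans Collado, Di Vecchia, Russo and Thomas \cite{KDRT} asked whether this can happen in two-derivative supergravity beyond the leading order. For a dilaton scattering off D$p$-branes they found a one-loop transition to a Ramond-Ramond (RR) state that grows as fast as the subleading eikonal. They identified it as a cross term between the leading eikonal and a tree-level transition, and proposed that
\begin{equation}
S(E,b)=e^{i\chi/2}\,(1+T)\,e^{i\chi/2}\,,
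\label{proposal}
\end{equation}
where $T$ does not grow with the energy $E$. In their example $\chi$ is elastic through second order, and they obtained the first term of $T$. They left open whether $\chi$ remains elastic at higher orders and in other theories.

Parts of this problem are well understood. For a single scalar probe the eikonal is known to all orders in terms of geodesics \cite{DDRV,KOT,review}. For Einstein--Maxwell theory in four dimensions, Gerlach \cite{Gerlach} showed that photons and gravitons oscillate into each other along a ray. Ould El Hadj and Dolan \cite{OD} applied this to Reissner--Nordstr\"om (RN) black holes. They proved that at extremality the conversion phase is half the deflection angle, and found numerically that half conversion otherwise needs a larger deflection. The RN mixing has also been related to tree amplitudes \cite{TK} and, at extremality, to supersymmetry \cite{Okamura,CDHO}. To our knowledge there is neither a general derivation of \eqref{proposal} nor an all-order expression for the prefactor of a general black brane.

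The aim of this paper is to supply both. Our main result is that for every two-derivative theory, in the sense of section~\ref{theories},
\begin{equation}
S(E,\bb)=e^{i\chi}\Big[\mathcal N\,U+\sum_{m\ge1}\frac{T_m}{E^m}\Big]\,,\qquad
U=\mathrm P\exp\int \mathsf M\,d\lambda\,,
\label{main}
\end{equation}
to all orders in the number of exchanges. Here $\chi\propto E$ and $\mathcal N$ are the same real functions as for a minimally coupled scalar. The matrix $\mathsf M$ is real and antisymmetric, and is integrated along a null geodesic of the exact background. Our tool is geometric optics for systems of wave equations, which is classical \cite{Lax,Dencker} and has been applied to coupled fields in gravity before \cite{Gerlach,coupled}. What we add is its application to the general gauge theory at hand, its identification with the sum of diagrams, and the explicit results described in the abstract. We work throughout in the probe limit of \cite{KDRT}, and \eqref{main} is an identity between expansions in the strength of the target and in $1/E$.

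The rest of the paper is organised as follows. Section~\ref{setup} fixes the kinematics and the class of theories, and section~\ref{multiple} derives \eqref{main}. In section~\ref{branes} we compute $U$ for black $p$-branes and prove the bound on the conversion angle. Section~\ref{exact} treats extremal branes by an independent method, valid at all energies, and compares with the one-loop amplitudes of \cite{KDRT}. Section~\ref{discussion} contains a discussion.

\section{Scattering off a Classical Target}
\label{setup}

\subsection{Kinematics}

The target is stationary and translation invariant along $p$ spatial directions $y^1,\dots,y^p$. We set
\begin{equation}
n=D-p-3
\end{equation}
and write the $n+2$ transverse coordinates as $(\bb,z)$, with $r^2=\bb^2+z^2$. The background is flat space plus a series in the strength of the target, whose $j$-th term is a sum of multipoles decaying at least as $r^{-jn}$. We take $n>1$. The case $n=1$, with its divergent Coulomb phase, is reached as usual by continuation in $D$.

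The probe has energy $E$, carries no momentum along $y$ and comes in along $z$. It leaves at an angle $\theta$, with momentum $(\bk',k'_z)$. The momentum transfer $q$ satisfies $q^2=4E^2\sin^2(\theta/2)$. Let $\cA_h$ be the amplitude with $h$ boundaries, that is with $h$ insertions of the source. It is a matrix on the physical polarisations of all the massless bosons, and we define
\begin{equation}
S(E,\bb)=1+\frac{i}{2E}\sum_{h\ge1}\int\frac{d^{n+1}\bk'}{(2\pi)^{n+1}}\,e^{i\bk'\cdot\bb}\,\cA_h\,.
\label{Sdef}
\end{equation}
As in \cite{KDRT}, we use dimensional regularisation and discard terms localised at $\bb=0$.

In the probe limit only diagrams that are trees in the bulk survive. The subdiagrams attached to the probe line sum to the classical background \cite{Duff}. Hence $\sum_h\cA_h$ is the scattering amplitude of the field equations linearised around that background.

\subsection{Two-Derivative Theories}
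\label{theories}

We collect the canonically normalised fluctuations of the metric, scalars and forms in $\Psi=(\h_{\mu\nu},\varphi,c)$, with $\delta g_{\mu\nu}=2\kappa_D\h_{\mu\nu}$. Their algebraic inner product is
\begin{equation}
(\Psi,\Psi')=\h_{\mu\nu}\h'^{\mu\nu}+\varphi\cdot\varphi'+\sum\langle c,c'\rangle\,,
\end{equation}
where $\langle c,c'\rangle=c_{\mu_1\dots\mu_m}c'^{\mu_1\dots\mu_m}/m!$. For gauge parameters $\eta=(\xi,\Lambda)$ we define the free gauge variation, and also the de Donder and Lorenz operators:
\begin{equation}
K_0\eta=\big(2\nabla_{(\mu}\xi_{\nu)},\,0,\,d\Lambda\big)\,,\qquad
\cC\Psi=\big(\nabla^\mu\h_{\mu\nu}-\tfrac12\nabla_\nu\h^\mu{}_\mu,\ \nabla\cdot c\big)\,.
\end{equation}
Let $\cG$ map $\h_{\mu\nu}$ to $\h_{\mu\nu}-\frac12g_{\mu\nu}\h^\rho{}_\rho$ and leave the other fields unchanged. We call a theory two-derivative if it has the following properties on the background.
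\begin{itemize}
\item[(i)] The quadratic action is
\begin{equation}
\int d^Dx\sqrt{-g}\,\Big[\tfrac12\big(\Psi,\cG(\Box-K_0\cC)\Psi\big)+(\Psi,X^\mu\nabla_\mu\Psi)+(\Psi,Y\Psi)\Big]\,,
\label{S2}
\end{equation}
with real matrices $X^\mu$ and $Y$ that decay with the background.
\item[(ii)] This action is invariant under $\delta\Psi=K\eta$, where $K-K_0$ contains no derivatives and decays with the background.
\end{itemize}
Up to curvature terms, which we put in $Y$, the first term of \eqref{S2} is the sum of the Fierz--Pauli, Klein--Gordon and Maxwell kinetic terms.

The bosonic actions of ungauged supergravities in the Einstein frame are of this type. Scalar-dependent kinetic matrices are removed by passing to orthonormal frames, which generates only terms $X$ and $Y$. Topological couplings contribute to $X$ and $Y$ after an integration by parts. Modified field strengths need an algebraic redefinition. For instance, for $F_4=dC_3-C_1\wedge dB$ one takes $c_3=\delta C_3+C_1\wedge\delta B$, so that $\delta F_4=dc_3$ up to undifferentiated fluctuations. The corresponding shifts of $\Lambda$, together with $\Lambda\to\Lambda+\iota_\xi C$, give (ii).\footnote{For type IIB we use the pseudo-action. The variation of $F_5-*F_5$ is closed and co-closed. By the argument given below for $\Gamma$, it vanishes if it vanishes for the incoming wave.}

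The linearised equations are $P\Psi=0$, where
\begin{equation}
P=\cG(\Box-K_0\cC)+B^\mu\nabla_\mu+Y'\,,\qquad B^\mu=X^\mu-(X^\mu)^T\,,
\label{P}
\end{equation}
and $Y'$ contains no derivatives. The operator $P$ is formally self-adjoint, so gauge invariance gives both $PK=0$ and $K^TP=0$.

\section{Multiple Exchange Scattering}
\label{multiple}

We first solve the linearised equations as a series in $1/E$, without expanding the background. We then isolate the physical polarisations, and finally compare with the diagrams.

\subsection{The High-Energy Solution}

The gauge-fixed operator is $\tilde P=P+\cG K_0\cC=\cG\Box+B^\mu\nabla_\mu+Y'$. We look for a solution of $\tilde P\Psi=0$ of the form
\begin{equation}
\Psi=e^{iE\sigma}\sum_{m\ge0}\frac{\Psi_m}{(iE)^m}\,,\qquad k_\mu=\partial_\mu\sigma\,.
\label{WKB}
\end{equation}
As $z\to-\infty$ we require $\sigma\to z-t$, $\Psi_0\to\varepsilon$ and $\Psi_{m>0}\to0$, where $\varepsilon$ is a physical polarisation. Collecting powers of $E$ gives
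\begin{equation}
k^2=0\,,\qquad
\big(2k\cdot\nabla+\nabla\cdot k+\cG^{-1}B\cdot k\big)\Psi_m=-\cG^{-1}\tilde P\,\Psi_{m-1}\,,
\label{hierarchy}
\end{equation}
with $\Psi_{-1}=0$. The first equation does not involve $\varepsilon$. It makes the rays $dx^\mu/d\lambda=k^\mu$ affinely parametrised null geodesics. The other equations are linear ordinary differential equations along the rays. Their coefficients and sources are integrable at $z\to-\infty$, so they fix all the $\Psi_m$.

We must check that $\Gamma=\cC\Psi$ vanishes. Acting with $K^T$ on $P\Psi=-\cG K_0\Gamma$ gives $K^T\cG K_0\Gamma=0$. On each component $K_0^T\cG$ is a non-zero multiple of $\cC$. The terms with two derivatives are therefore $\Box\Gamma$ for the metric and $\Box\Gamma-d(\nabla\cdot\Gamma)$ for the forms. In the second case $\nabla\cdot\Gamma=\nabla\cdot\nabla\cdot c=0$. So $\Gamma$ obeys a homogeneous wave equation with decaying lower-order terms.

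Now $\Gamma$ is itself a series with phase $E\sigma$, and all its coefficients tend to zero as $z\to-\infty$. Its first non-zero coefficient would solve a homogeneous transport equation with zero initial data, which is impossible. Thus $\Gamma=0$ to all orders, and \eqref{WKB} solves $P\Psi=0$.

\subsection{Transport of the Physical Polarisations}

Along a ray choose a parallel null vector $l$ with $l\cdot k=-1$. Choose also a parallel orthonormal frame of the screen, the $(D-2)$-dimensional space orthogonal to $k$ and $l$. Physical polarisations are those with only screen components and with $\h$ traceless. On them $(\,,\,)$ is positive definite and $\cG=1$.

Write $K_0(k)$ and $\cC(k)$ for the operators with $\nabla$ replaced by $k$. We call $K_0(k)\eta$ longitudinal, and note that it is orthogonal to every physical polarisation. The leading term of $\Gamma=0$ is $\cC(k)\Psi_0=0$. For the forms this says $\iota_kc=0$. For the metric it says that $\h_{kk}$, the components $\h_{ka}$ with $a$ on the screen, and the screen trace all vanish. Hence
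\begin{equation}
\Psi_0=\psi+K_0(k)\eta\,,\qquad \cC(k)K_0(k)\eta=0\,,
\label{split}
\end{equation}
with $\psi$ physical.

The longitudinal part does not feed into $\psi$, because for every physical $\psi'$
\begin{equation}
\big(\psi',\,B\cdot k\;K_0(k)\eta\big)=0\,.
\label{ward}
\end{equation}
To see this, consider the pure gauge field
\begin{equation}
\Psi^{\rm g}=K(e^{iE\sigma}\eta)=e^{iE\sigma}\big(iEK_0(k)\eta+K\eta\big)\,.
\end{equation}
Take the $E^2$ term of the identity $P\Psi^{\rm g}=0$ and contract it with $\psi'$. The operator $\Box$ contributes $(2k\cdot\nabla+\nabla\cdot k)K_0(k)\eta$, which is longitudinal since $k\cdot\nabla k=0$. By \eqref{split}, $\cC\Psi^{\rm g}$ is only of order $E$, so the $E^2$ term of $K_0\cC\Psi^{\rm g}$ is also longitudinal. The only contribution left is \eqref{ward}.

We now multiply the $m=0$ equation in \eqref{hierarchy} by $\cG$ and contract it with a parallel physical $\psi'$. Using \eqref{ward} we find
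\begin{equation}
\Big(\frac{d}{d\lambda}+\frac12\nabla\cdot k\Big)\psi=\mathsf M\psi\,,\qquad
(\psi',\mathsf M\psi)=\tfrac12\big[(\psi,X\cdot k\,\psi')-(\psi',X\cdot k\,\psi)\big]\,.
\label{transport}
\end{equation}
Let $s_0$ be the leading amplitude of a minimally coupled scalar, which solves \eqref{transport} with $\mathsf M=0$. Then
\begin{equation}
\psi=s_0\,U\varepsilon\,,\qquad U=\mathrm P\exp\int_{-\infty}^{\lambda}\mathsf M\,d\lambda'\,.
\label{U}
\end{equation}
Since $\mathsf M$ is real and antisymmetric, $U$ is orthogonal. It depends on a single geodesic and not on its neighbours, so it is well defined on any scattered ray, even through caustics.

\subsection{Exponentiation}

To compare with the diagrams write $\Psi=e^{iE(z-t)}\sum_h\Phi_h$, where $\Phi_h$ is of order $h$ in the target and $\Phi_0=\varepsilon$. The equation $\tilde P\Psi=0$ becomes
\begin{equation}
2iE\,\partial_z\Phi_h=-\partial^2\Phi_h-\sum_{j=1}^h\mathcal V_j\Phi_{h-j}\,.
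\label{born}
\end{equation}
Here $\partial^2$ is the flat transverse Laplacian, and the differential operators $\mathcal V_j$ are polynomials in $E$ of degree at most two.

The high-energy expansion of a diagram at fixed $\bb$ is obtained by expanding each probe propagator $(2E\ell_z+\ell^2-i0)^{-1}$ in powers of $\ell^2$ \cite{Wallace}. Exchanges with momenta of order $E$ give only terms localised at $\bb=0$. In position space this amounts to solving \eqref{born} in descending powers of $E$, starting from $E^h$, by integrating from $z=-\infty$. This recursion has exactly one solution. Since $\sigma-(z-t)$ begins at first order in the target, the expansion of \eqref{WKB} is a solution of the same form. The two therefore agree. No caustics arise at any finite order, because the rays are perturbations of parallel lines.

As $z\to+\infty$, each perturbative coefficient of $\sigma$ and $\Psi_m$ is a polynomial in $z$ plus terms that still carry a factor $z^{-n}$ of the background. In dimensional regularisation the latter do not contribute to the outgoing wave. Dropping them commutes with products and derivatives. It therefore leaves a series $\Psi^{\rm out}$ of the form \eqref{WKB} that solves the free equations for all $z$. Its rays are the outgoing asymptotes of the geodesics. Its leading physical part is $s_0^{\rm out}U\varepsilon$, with $U$ now integrated over the whole geodesic.

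On the other hand, by the definition of the amplitude, and up to longitudinal terms,
\begin{equation}
\Psi^{\rm out}=\int\frac{d^{n+1}\bk'}{(2\pi)^{n+1}}\,e^{i\bk'\cdot\bb+ik_z'z-iEt}
\Big[(2\pi)^{n+1}\delta(\bk')+\frac{i}{2k_z'}\sum_h\cA_h\Big]\varepsilon\,.
\end{equation}
Let $\mathsf m(\bk'/E)$ be $k_z'/E$ times the projection on a basis of outgoing physical polarisations, chosen analytic at $\bk'=0$. Comparison with \eqref{Sdef} gives
\begin{equation}
S\varepsilon=\mathsf m(-i\partial_\bb/E)\,\Psi^{\rm out}\big|_{z=t=0}\,.
\end{equation}
Moving $\mathsf m$ through $e^{iE\sigma^{\rm out}}$ replaces its argument by $\partial_\bb\sigma^{\rm out}-i\partial_\bb/E$, which creates no positive powers of $E$. We thus obtain \eqref{main}, with
\begin{equation}
\chi=E\,\sigma^{\rm out}\big|_{z=t=0}\,,\qquad \mathcal N=s_0^{\rm out}\big|_{z=0}\cos\theta\,.
\label{chiN}
\end{equation}
The matrix $U$ belongs to the geodesic whose outgoing asymptote crosses $z=0$ at $\bb$.

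Both quantities in \eqref{chiN} depend on the metric alone. This establishes \eqref{proposal} to all orders, with $\chi$ proportional to the identity and $1+T=\mathcal NU+O(1/E)$. In particular, at any $h$ every inelastic term that grows with $E$ is a product of lower-order terms. The probability of the transition $\varepsilon\to\varepsilon'$ along a given ray is $|(\varepsilon',U\varepsilon)|^2$.

\section{The Eikonal for Black $p$-Branes}
\label{branes}

We now specialise to the action
\begin{equation}
\int d^Dx\sqrt{-g}\,\Big[\frac{R}{2\kappa_D^2}-\frac12(\partial\phi)^2-\frac12e^{-\sqrt2a\kappa_D\phi}\langle F,F\rangle\Big]\,,\qquad F=dC\,,
\label{action}
\end{equation}
where the RR field $C$ is a $(p+1)$-form and $a$ is arbitrary. We define
\begin{equation}
\Delta=a^2+\frac{2n(p+1)}{D-2}\,,\qquad \nu=\frac{2n}{\Delta}\,.
\end{equation}
The theory considered in \cite{KDRT} has $\Delta=4$, while Einstein--Maxwell theory in four dimensions has $\Delta=1$.

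\subsection{The Mixing Couplings}

Write $\delta\phi=\varphi$, $\delta C=e^{a\kappa_D\phi/\sqrt2}c$ and $\hat F=e^{-a\kappa_D\phi/\sqrt2}F$. The terms of the quadratic action with exactly one derivative are
\begin{align}
(\Psi,X^\mu\nabla_\mu\Psi)={}&\kappa_D\big\langle\big(\sqrt2a\varphi+2\,\h\!\cdot{}-\h^\mu{}_\mu\big)\hat F,\,dc\big\rangle\nonumber\\
&+2\kappa_D(\cG\h)^{\mu\nu}\partial_\mu\phi\,\partial_\nu\varphi
-\frac{a\kappa_D}{\sqrt2}\langle d\phi\wedge c,\,dc\rangle\,,
\end{align}
where $\h\cdot F$ denotes the sum of the actions of $\h_\mu{}^\nu$ on each index of $F$.

On physical polarisations the second term and the trace term vanish. The third term gives a multiple of $(k\cdot\partial\phi)\langle c',c\rangle$, which is symmetric and drops out of \eqref{transport}. Let $\cE$ be the restriction of $\iota_k\hat F$ to the screen. Then, on any background,
\begin{equation}
\mathsf M=\frac{\kappa_D}{\sqrt2}\begin{pmatrix}0&-W_\cE^T\\ W_\cE&0\end{pmatrix},\qquad
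W_\cE(\varphi,\h)=\big(a\varphi+\sqrt2\,\h\cdot\big)\cE\,,
\label{Mexplicit}
\end{equation}
where the two blocks refer to $(\varphi,\h)$ and to $c$.

\subsection{Inelastic Processes}

The black brane solution of \eqref{action} is \cite{HS,DLP}
\begin{gather}
ds^2=H^{-\frac{4n}{\Delta(D-2)}}(-f\,dt^2+dy^2)+H^{\frac{4(p+1)}{\Delta(D-2)}}\Big(\frac{dr^2}{f}+r^2d\Omega_{n+1}^2\Big)\,,\nonumber\\
e^{-\sqrt2\kappa_D\phi}=H^{2a/\Delta}\,,\qquad
\sqrt2\kappa_D\,C=\frac{2}{\sqrt\Delta}\frac{Q}{r^nH}\,dt\wedge dy^1\wedge\dots\wedge dy^p\,,
\label{solution}
\end{gather}
with $H=1+R^n/r^n$ and $f=1-r_0^n/r^n$. We normalise the charge and mass densities so that they are equal at extremality, $r_0=0$:
\begin{equation}
Q=\sqrt{R^n(R^n+r_0^n)}\,,\qquad M=R^n+\frac{n+1}{2\nu}\,r_0^n\,.
\end{equation}

Consider a scattered ray with angular momentum $J=Eb_J$. Let $\alpha$ be the polar angle in its plane. Let $\beta$ be the angle between the ray and the outward radial direction, as seen by a static observer. Then
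\begin{equation}
\sin\beta=\frac{b_J}{\rho}\,,\qquad \rho=\frac{rH^{2/\Delta}}{\sqrt f}\,,\qquad
d\alpha=\tan\beta\,\frac{dr}{r\sqrt f}\,.
\label{ray}
\end{equation}

The screen is spanned by the $p$ brane directions $e_1,\dots,e_p$, by the $n$ transverse directions $e_i$ normal to the plane, and by $e=\sin\beta\,e_r-\cos\beta\,e_\alpha$. The isometry group $O(p)\times O(n)$ fixes the ray and acts on these three subspaces in inequivalent irreducible real representations. Parallel transport commutes with this action, so the frame is parallel modulo $k$.

In an orthonormal frame $\hat F$ is proportional to $e^0\wedge e^r\wedge e^1\wedge\dots\wedge e^p$. The powers of $H$ combine through the definition of $\Delta$ to give
\begin{equation}
\sqrt2\kappa_D|\hat F|=\frac{2n}{\sqrt\Delta}\,\frac{Q}{r^nH\sqrt{g_{\alpha\alpha}}}\,.
\end{equation}
For $k=k^0(e_0+\cos\beta\,e_r+\sin\beta\,e_\alpha)$ we find
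\begin{equation}
\cE=k^0\sin\beta\,|\hat F|\,\hat\cE\,,\qquad \hat\cE=e\wedge e_1\wedge\dots\wedge e_p\,.
\end{equation}
Since $k^0\sin\beta\,d\lambda=\sqrt{g_{\alpha\alpha}}\,d\alpha$, this gives $\sqrt2\kappa_D\,\cE\,d\lambda=\sqrt\Delta\,\hat\cE\,d\vartheta$, where
\begin{equation}
\vartheta=\nu Q\int\frac{d\alpha}{r^n+R^n}
\label{conv}
\end{equation}
will be called the conversion angle. The form $\hat\cE$ is constant in the parallel frame. The path ordering is therefore trivial, and
\begin{equation}
U=\exp\left[\frac{\sqrt\Delta}{2}\,\vartheta\begin{pmatrix}0&-W_{\hat\cE}^T\\ W_{\hat\cE}&0\end{pmatrix}\right].
\label{Uexp}
\end{equation}

It remains to find the singular values of $W_{\hat\cE}$. Let $\cP$ be the span of $e,e_1,\dots,e_p$, with an index $A$, and let $\cP^\perp$ be the span of the $e_i$. We have
\begin{equation}
\h\cdot\hat\cE=({\rm tr}_\cP\h)\,\hat\cE+\sum_{i,A}\h_{iA}\,e_i\wedge\iota_A\hat\cE\,.
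\end{equation}
Denote the dilaton by $|d\rangle$ and the RR state $\hat\cE$ by $|R\rangle$, and introduce the unit vectors
\begin{equation}
|g\rangle=\frac{n\,1_\cP-(p+1)\,1_{\cP^\perp}}{\sqrt{n(p+1)(D-2)}}\,,\qquad
|v\rangle=\frac{a|d\rangle+\sqrt{\Delta-a^2}\,|g\rangle}{\sqrt\Delta}\,.
\end{equation}
Then $W_{\hat\cE}|d\rangle=a|R\rangle$ and $W_{\hat\cE}|g\rangle=\sqrt{\Delta-a^2}\,|R\rangle$. Also $W_{\hat\cE}$ maps the unit graviton $(e_ie_A+e_Ae_i)/\sqrt2$ to the unit form $e_i\wedge\iota_A\hat\cE$. It annihilates everything orthogonal to these gravitons and to $|v\rangle$. So $U$ acts on the full set of polarisations as follows.
\begin{itemize}
\item It rotates $|v\rangle$ into $|R\rangle$ by the angle $\frac{\Delta}{2}\vartheta$.
\item It rotates each of the $n(p+1)$ gravitons $\h_{iA}$ into its RR partner by the angle $\frac{\sqrt\Delta}{2}\vartheta$.
\item It is the identity on the orthogonal complement of these planes.
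\end{itemize}
In particular an incoming dilaton has three channels:
\begin{gather}
U^{\rm dd}=1-\frac{2a^2}{\Delta}\sin^2\frac{\Delta\vartheta}{4}\,,\qquad
U^{\rm dR}=\frac{a}{\sqrt\Delta}\sin\frac{\Delta\vartheta}{2}\,,\nonumber\\
U^{\rm dg}=-\frac{2a\sqrt{\Delta-a^2}}{\Delta}\sin^2\frac{\Delta\vartheta}{4}\,.
\label{channels}
\end{gather}
The graviton channel first appears in $U$ at second order in the target.

For $D=4$, $p=0$ and $a=0$ both rotation angles equal $Q\int d\alpha/(r+R)$. Since $r+R$ is the areal radius, this is the RN conversion phase of \cite{Gerlach,OD}.

\subsection{Expansion in the Impact Parameter}

In appendix~\ref{rayint} we show that, with $\gamma_m=\sqrt\pi\,\Gamma(\frac{m+1}{2})/\Gamma(\frac m2+1)$,
\begin{align}
\theta&=\sum_{h\ge1}\frac{\gamma_{nh}}{b_J^{nh}}\,[x^h]\,(1+R^nx)^{\nu h}(1-r_0^nx)^{-\frac{nh+1}{2}}\,,\label{thetaseries}\\
\vartheta&=\nu Q\sum_{h\ge1}\frac{\gamma_{nh}}{b_J^{nh}}\,[x^{h-1}]\,(1+R^nx)^{\nu h-1}(1-r_0^nx)^{-\frac{nh+1}{2}}\,,\label{convseries}
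\end{align}
where $[x^h]$ extracts a Taylor coefficient. The outgoing asymptote crosses $z=0$ at $b=b_J/\cos\theta$, and \eqref{chiN} gives $\partial_b\chi=-E\sin\theta$. These equations determine $\chi$ and $U$ to any order.

For $N$ extremal D$p$-branes we have $\Delta=4$ and $R^n=2NT_p\kappa_D/(n\Omega_{n+1})$, where $\Omega_{n+1}$ is the volume of the unit sphere. The first two terms of $\chi$ are then
\begin{equation}
\chi=\frac{NT_p\kappa_DE\,\Gamma(\frac{n-1}2)}{4\pi^{\frac{n+1}2}\,b^{n-1}}
+\frac{(NT_p\kappa_D)^2E\,\Gamma^2(\frac n2)\,\Gamma(n-\frac12)}{16\pi^{n+\frac32}\,\Gamma(n-1)\,b^{2n-1}}+\dots\,,
\end{equation}
in agreement with \cite{DDRV,KDRT}.

\subsection{A Bound on the Conversion Angle}

At first order \eqref{thetaseries} and \eqref{convseries} give $\vartheta/\theta=Q/M$. We now prove that higher orders can only decrease this ratio: on every scattered ray
\begin{equation}
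\vartheta\le\frac QM\,\theta\,,
\label{bound}
\end{equation}
and for $Q>0$ equality holds if and only if $r_0=0$. Here $\theta$ is the total deflection, which may exceed $\pi$.

Along the ray $\beta$ runs from $\pi$ to $0$, so $\theta=\int(d\alpha+d\beta)$. Set $w=\sqrt f\in(0,1]$. From \eqref{ray} we get $d\beta=-w\,(d\ln\rho/d\ln r)\,d\alpha$, and hence
\begin{equation}
\frac{d\theta}{d\alpha}=1-w+\frac{n(1-w^2)}{2w}+\frac{\nu w R^n}{r^n+R^n}\,.
\end{equation}
Using $r^n(1-w^2)=r_0^n$, this becomes
\begin{equation}
(r^n+R^n)\frac{d\theta}{d\alpha}
=r_0^n\Big[\frac1{1+w}+\frac n{2w}\Big]
+R^n\Big[(1-w)\Big(1+\frac{n(1+w)}{2w}\Big)+\nu w\Big]\,.
\label{brackets}
\end{equation}
The first bracket is at least $(n+1)/2$. The second is at least $(1-w)(n+1)+\nu w$. Because $a^2\ge0$ we have $\nu\le1+n/(p+1)\le n+1$, so the second bracket is at least $\nu$.

The right-hand side of \eqref{brackets} is therefore at least $\nu M$. The inequality is strict if $r_0>0$, and is an equality if $r_0=0$. Since $(r^n+R^n)\,d\vartheta/d\alpha=\nu Q$, integration gives \eqref{bound}.

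The inequality $\nu\le n+1$ also implies $Q\le M$. So $\vartheta\le\theta$ always, and $\vartheta=\theta$ for every extremal brane. For an RN black hole, half conversion needs $\vartheta\ge\pi/2$ and hence $\theta\ge\frac\pi2M/Q$. This proves, and sharpens, the numerical observation of \cite{OD} that the required deflection is smallest at extremality, where it is $90^\circ$.

\section{Alternative Computation at Finite Energy}
\label{exact}

In this section we take $\Delta=4$ and $r_0=0$, which is the setting of \cite{KDRT}. We show that the result of section~\ref{branes} then holds at all energies when written in momentum space.

In ten dimensions a common kinematic factor is familiar from disk amplitudes \cite{GM}, and from supersymmetric Ward identities for D3-branes \cite{LSWY}. Our argument uses no supersymmetry and works for any $D$. It combines the uplift to a pp-wave, used for D0-brane fluctuations in \cite{BM}, with the light-cone gauge, used for plane waves for instance in \cite{BGS}.

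\subsection{Fluctuations of a pp-Wave}

Consider the fields that are independent of $y$ and invariant under $O(p)$, with reflections accompanied by $C\to-C$. They form a closed sector containing the dilaton. As shown in appendix~\ref{uplift}, this sector is the circle reduction of pure gravity in $n+4$ dimensions with one minimally coupled scalar $\Sigma$. The background becomes
\begin{equation}
ds^2=-du\,dv+(H-1)\,du^2+dx^Idx^I\,,\qquad \Sigma=0\,,
\label{pp}
\end{equation}
where $I=1,\dots,n+2$, $u=t+Z$, $v=t-Z$, and $Z$ is the circle coordinate. All fluctuations are proportional to $e^{-iEt}=e^{-iE(u+v)/2}$. On a scalar the wave operator is then $\partial^2+E^2H$.

Take a metric fluctuation with $\h_{v\mu}=0$ and $\h_{II}=0$. It is traceless, and its divergence is $iE\,\h_{u\mu}+\partial_I\h_{I\mu}$. We make it transverse by setting
\begin{equation}
\h_{uJ}=\frac iE\,\partial_I\h_{IJ}\,,\qquad \h_{uu}=\frac iE\,\partial_I\h_{uI}\,.
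\label{lc}
\end{equation}
The linearised Einstein equations are then
\begin{equation}
L_{\mu\nu}\equiv\Box\h_{\mu\nu}+2R_{\mu\rho\nu\sigma}\h^{\rho\sigma}=0\,.
\end{equation}

The vector $\partial_v$ is covariantly constant, so $L_{v\mu}=0$. For $r>0$ the background is Ricci flat, so $L_{\mu\nu}$ is traceless and transverse. It therefore obeys \eqref{lc} as well, and vanishes if $L_{IJ}$ does. In $L_{IJ}$ the curvature term is $2R_{IuJu}\h^{uu}$, which is zero. The connection terms on $I$ and $J$ vanish too, because $\nabla_\mu\partial_I\propto\partial_v$. Thus
\begin{equation}
L_{IJ}=(\partial^2+E^2H)\,\h_{IJ}\,.
\end{equation}
Every component $\h_{IJ}$, and also $\Sigma$, obeys the scalar equation.

A scattering solution is therefore a constant traceless tensor $\varepsilon_{IJ}$, or a constant value of $\Sigma$, times the scalar scattering solution. The Born series of the latter is
\begin{equation}
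\cA_h^{\rm sc}=(2NT_p\kappa_DE^2)^h\int\prod_{j=1}^{h-1}\frac{d^{n+2}\ell_j}{(2\pi)^{n+2}}\frac{1}{\ell_j^2-E^2-i0}\;\prod_{j=1}^h\frac1{(\ell_j-\ell_{j-1})^2}\,,
\label{ladder}
\end{equation}
where $\ell_0$ and $\ell_h$ are the incoming and outgoing momenta.

We have used the equations only for $r>0$. By spherical symmetry, any additional interaction localised on the branes changes only finitely many partial waves at each order. Such terms are polynomial in $q$, and we discard them as before.

\subsection{The Amplitudes}

The tensor $\varepsilon_{IJ}$ is the same before and after scattering, but its interpretation depends on the direction of motion $\hat n$. For a plane wave, \eqref{lc} completes a vector index along $\hat n$ to the one-form $\hat n\cdot dx-du$. Up to a longitudinal term this is $-dZ$. Indices orthogonal to $\hat n$ are unchanged. Appendix~\ref{uplift} then gives
\begin{equation}
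\frac{\hat n\hat n-ee}{\sqrt2}=-|v\rangle\,,\qquad \frac{\hat ne+e\hat n}{\sqrt2}=-|R\rangle\,.
\label{dictionary}
\end{equation}

The incoming and outgoing frames are related by
\begin{equation}
\hat n=\hat n'\cos\theta+e'\sin\theta\,,\qquad e=e'\cos\theta-\hat n'\sin\theta\,.
\end{equation}
This rotates the pair \eqref{dictionary} by $2\theta$. It rotates the symmetrised pairs $(e\,e_i,\,-\hat n\,e_i)$ by $\theta$, and fixes the orthogonal complement. On this sector it is precisely the matrix \eqref{Uexp} with $\Delta=4$ and $\vartheta=\theta$. So for every $h$ and every $E$, up to terms localised on the branes,
\begin{gather}
\cA_h^{\rm dd}=\Big(1-\frac{a^2}{2}\sin^2\theta\Big)\cA_h^{\rm sc}\,,\qquad
\cA_h^{\rm dR}=\frac a2\sin2\theta\;\cA_h^{\rm sc}\,,\nonumber\\
\cA_h^{\rm dg}=-\frac{a\sqrt{4-a^2}}{2}\sin^2\theta\;\cA_h^{\rm sc}\,.
\label{exactamps}
\end{gather}
This checks \eqref{channels} independently. It also fixes all the corrections $T_m$ in \eqref{main} for an incoming dilaton in terms of \eqref{ladder}.

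\subsection{Comparison with Feynman Diagrams}

At tree level $\cA_1^{\rm sc}=2NT_p\kappa_DE^2/q^2$. Let $q\cdot C=E\sin\theta$ be the contraction of $q$ with the RR polarisation. Up to polynomials in $q$, \eqref{exactamps} gives
\begin{equation}
\cA_1^{\rm dd}=\frac{2NT_p\kappa_DE^2}{q^2}\,,\qquad
\cA_1^{\rm dR}=\frac{2aNT_p\kappa_DE\;q\cdot C}{q^2}\,,
\end{equation}
which are the Born amplitudes of \cite{KDRT}.

At one loop $\cA_2^{\rm sc}=4(NT_p\kappa_D)^2E^4\,\mathcal I_3$, where $\mathcal I_3$ is the three-propagator integral in \eqref{ladder}. Using $\sin^2\theta=q^2/E^2-q^4/(4E^4)$ we find
\begin{equation}
\cA_2^{\rm dd}=(NT_p\kappa_D)^2\Big(4E^4-2a^2E^2q^2+\frac{a^2}{2}q^4\Big)\mathcal I_3\,.
\end{equation}
The first two terms are the coefficients of $\mathcal I_3$ found in \cite{KDRT} for graviton and RR sources. The third follows from the four-dilaton vertex $\kappa_D^2(st/u+su/t+tu/s)$ used there. Indeed, for dilaton sources this vertex is multiplied by $(NT_p)^2a^2/4$. Its poles in $t$ and $u$ are $-s^2(1/t+1/u)$, which integrate to $2q^4\mathcal I_3$. Our result also implies that the two-propagator integrals cancel exactly, as \cite{KDRT} found at order $E^2$.

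For the inelastic amplitude at leading order in $E$ we get
\begin{equation}
\cA_2^{\rm dR}\simeq4a(NT_p\kappa_D)^2E^3\,q\cdot C\;\mathcal I_3\,.
\end{equation}
Reference \cite{KDRT} quotes twice this value, and then keeps $q\cdot C$ outside the Fourier transform. When $q\cdot C$ is transformed into a derivative it acts on the square of the leading eikonal, which supplies the factor of two. With the coefficient above, the cross term therefore cancels as claimed there.

\section{Discussion}
\label{discussion}

We have shown that the pattern observed in \cite{KDRT} holds to all orders and in every two-derivative theory. The reason is that the terms with two derivatives on the probe are the same for all physical states, and these terms alone determine $\chi$. Terms with one derivative can mix the states, but only through the orthogonal matrix $U$. Terms with no derivatives are suppressed by a further power of $E$. Higher derivative couplings can violate property (i), which is how the matrix-valued eikonal of \cite{CEMZ} arises.

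The prefactor need not be small. For black branes it is given by \eqref{conv} and \eqref{Uexp}, and is constrained by \eqref{bound}. For extremal D$p$-branes a fraction $\frac14a^2\sin^22\theta$ of the scattered dilatons emerges as RR quanta, at any energy, up to the localised terms we have discarded.

We have not treated fermionic probes, the recoil of the target or string corrections. Away from the extremal case with $\Delta=4$, the matrices $T_m$ are determined by \eqref{hierarchy} but we have not evaluated them. It would also be interesting to study rotating or multi-centre targets. There $\cE$ can turn along the ray, so the path ordering in \eqref{U} matters, and one may ask whether a version of \eqref{bound} survives.

\appendix

\section{Ray Integrals}
\label{rayint}

We use Lagrange inversion, as is standard for post-Minkowskian deflection angles \cite{KP,BCD}. Set $x=r^{-n}$. The map $x\mapsto\rho^{-n}=xH^{-\nu}f^{n/2}$ is analytic and invertible near $x=0$. For a function $\Xi(x)$ analytic there, write
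\begin{equation}
\Xi\,f^{-1/2}\,d\ln r=\sum_{h\ge0}\Xi_h\,\rho^{-nh}\,d\ln\rho\,.
\end{equation}
Multiplying by $\rho^{nh}$ and taking the residue at $x=0$ gives
\begin{equation}
\Xi_h=[x^h]\;\Xi\,H^{\nu h}f^{-\frac{nh+1}{2}}\,.
\end{equation}
By \eqref{ray}, $\tan\beta\,d\ln\rho=-d\beta$ and $\rho=b_J/\sin\beta$. For large $b_J$ the series converges uniformly on the ray, so
\begin{equation}
\int\Xi\,d\alpha=\sum_{h\ge0}\frac{\Xi_h}{b_J^{nh}}\int_0^\pi\sin^{nh}\!\beta\,d\beta=\sum_{h\ge0}\frac{\gamma_{nh}\,\Xi_h}{b_J^{nh}}\,.
\end{equation}
The choice $\Xi=1$ gives $\pi+\theta$ and hence \eqref{thetaseries}. The choice $\Xi=\nu Qx/H$ gives \eqref{convseries}.

\section{Reduction and Uplift}
\label{uplift}

The $O(p)$-invariant fields are $\phi$ together with
\begin{equation}
ds_D^2=e^{-\frac{2p\tau}{n+1}}ds_{n+3}^2+e^{2\tau}dy^2\,,\qquad C=A\wedge dy^1\wedge\dots\wedge dy^p\,.
\end{equation}
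Define
\begin{equation}
\kappa_D\zeta=\sqrt{\frac{p(D-2)}{n+1}}\;\tau\,,\qquad a'^2=\frac{2pn^2}{(n+1)(D-2)}\,,\qquad a'\ge0\,.
\end{equation}
Then \eqref{action} reduces to Einstein gravity with canonical scalars $\phi$ and $\zeta$, and a Maxwell term multiplied by $e^{-\sqrt2\kappa_D(a\phi+a'\zeta)}$. For $\Delta=4$,
\begin{equation}
\hat a^2\equiv a^2+a'^2=\frac{2(n+2)}{n+1}\,,
\end{equation}
which is the Kaluza--Klein value in $n+3$ dimensions. The combination $\Sigma=(a'\phi-a\zeta)/\hat a$ is minimally coupled and vanishes on \eqref{solution}. For $p=0$ the fields $\zeta$ and $\Sigma$ are absent. The remaining fields form the metric
\begin{equation}
ds_{n+4}^2=e^{2\hat\tau}\big(dZ+\sqrt2\kappa_DA\big)^2+e^{-\frac{2\hat\tau}{n+1}}ds_{n+3}^2\,,\qquad
\hat\tau=-\frac{\sqrt2\kappa_D}{\hat a^2}(a\phi+a'\zeta)\,.
\end{equation}
On the extremal solution $e^{2\hat\tau}=H$ and $\sqrt2\kappa_DA=(1-H^{-1})\,dt$, which gives \eqref{pp}.

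To obtain \eqref{dictionary} we linearise these relations around flat space. The second polarisation has $\h_{Ze}=-1/\sqrt2$, so $A=-e$ and the state is $-|R\rangle$.

The first has $\h_{ZZ}=-\h_{ee}=1/\sqrt2$ and $\Sigma=0$. Hence $\hat\tau=\kappa_D/\sqrt2$, $\varphi=-a/2$ and $\delta\zeta=-a'/2$, so that $\tau=-\kappa_Dn/(\sqrt2(D-2))$. Undoing the two Weyl rescalings, the $D$-dimensional graviton on the screen is
\begin{equation}
\h=-\frac{n\,1_\cP-(p+1)\,1_{\cP^\perp}}{\sqrt2\,(D-2)}=-\frac{\sqrt{4-a^2}}{2}\,|g\rangle\,.
\end{equation}
Together with $\varphi=-a/2$, this is $-|v\rangle$.

\end{document}
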